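\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fI}{\mathfrak i}
\newcommand{\dg}{\mathfrak{dg}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bk}{\mathbf k}
\newcommand{\gs}{\sigma}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Extended Lyndon Words Do Not Give\\ a Minimal Depth Basis of Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Bl\"umlein, Broadhurst and Vermaseren conjectured that the multiple zeta values
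modulo products have a basis of minimal depth obtained from the Lyndon words in
$3,5,7,\dots$ by lowering the first $2n$ entries by one and appending $2n$ ones.
They also predicted how often each value of $n$ occurs. The conjecture has been
confirmed by computer through weight $28$. We show that it is false in every weight
$w\ge44$, and that for $w\ge878$ it stays false even if the predicted numbers are
given up. No transcendence conjecture is assumed. The main point is that the ideal
generated by Brown's exceptional solutions of the linearized double shuffle
equations acts by left multiplication on indices without ones.

\section{Introduction}

For an index $\bk=(k_1,\dots,k_d)$ of positive integers with $k_1\ge2$, the
multiple zeta value (MZV) of weight $k_1+\dots+k_d$ and depth $d$ is
$$\zeta(\bk)=\sum_{m_1>\dots>m_d>0}\frac1{m_1^{k_1}\cdots m_d^{k_d}}.$$
For $w\ge3$ let $\cQ_w$ be the $\Q$-span of the MZVs of weight $w$ modulo products,
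and let $L_w$ be the set of Lyndon words with sum $w$ in the alphabet
$\{3,5,7,\dots\}$. Terasoma \cite{Ter} and Deligne and Goncharov \cite{DG} proved
that $\dim\cQ_w\le|L_w|$, and Brown \cite{Br1} proved that equality holds for the
motivic version $\cQ^\fm_w$ of this space.

For calculations one would like a basis of \emph{minimal depth}. This means that the
sum of the depths of its members is as small as possible or, equivalently, that for
each $d$ its members of depth at most $d$ span the classes of all MZVs of depth at
most $d$. The set $L_w$ itself is not a basis. In weight $12$ the values
$\zeta(9,3)$ and $\zeta(7,5)$ are dependent modulo products, and one needs a value
of depth four such as $\zeta(6,4,1,1)$. This value can be expressed by alternating
Euler sums of depth two, a phenomenon called \emph{pushdown} \cite{Bro}.
Broadhurst and Kreimer \cite{BK} conjectured a formula for the number of basis
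elements of each depth, with a correction term that counts cusp forms for
$\mathrm{SL}_2(\Z)$.

While building the MZV data mine, Bl\"umlein, Broadhurst and Vermaseren \cite{BBV}
found that the passage from $(7,5)$ to $(6,4,1,1)$ is part of a pattern.

\begin{defn}
Let $k_1,\dots,k_l\ge3$ be odd and let $0\le2n\le l$. The \emph{$n$-fold extension}
of $(k_1,\dots,k_l)$ is
$$(k_1-1,\dots,k_{2n}-1,\ k_{2n+1},\dots,k_l,\ \{1\}^{2n}).$$
An index of this form is called \emph{$n$-fold extended}, or just \emph{extended}.
An \emph{extension of $L_w$} is a set obtained by replacing each word of $L_w$ by
one of its extensions.
\end{defn}

They refined the Broadhurst--Kreimer formula to
\begin{equation}\label{equ:M}
\prod_{w,d,n}(1-X^wY^dZ^n)^{M(w,d,n)}
=1-\frac{X^3Y}{1-X^2}+\frac{X^{12}Y^2(1-Y^2Z)}{(1-X^4)(1-X^6)},
\end{equation}
where $M(w,d,n)$ should count the basis elements of weight $w$ and depth $d$ that
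are pushed down to depth $d-2n$. They proposed that extensions and pushdowns
coincide (see also \cite[\S1]{KV}).

\begin{conj}[\cite{BBV}]\label{conj:BBV}
For every $w\ge3$ there is an extension $P_w$ of $L_w$ such that
\begin{itemize}
\item[\emph{(i)}] the values $\zeta(\bk)$, $\bk\in P_w$, form a basis of $\cQ_w$ of
minimal depth;
\item[\emph{(ii)}] $P_w$ contains exactly $M(w,d,n)$ $n$-fold extended indices of
depth $d$.
\end{itemize}
\end{conj}

By solving the double shuffle relations, such sets were found in \cite{BBV} through
weight $26$, and in limited depth through weight $30$. Formula \eqref{equ:M}
predicts the first twofold extensions in weights $27$ and $28$. Kuipers and
Vermaseren \cite{KV} confirmed this after several months of computer time, the new
elements being $\zeta(6,4,6,4,3,1,1,1,1)$ and $\zeta(8,6,6,4,1,1,1,1)$. We shall
prove that the pattern does not continue.

\begin{thm}\label{thm:main}
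Let $w\ge44$. Let $P$ be any set of extended indices of weight $w$ which contains
exactly $M(w,d,n)$ $n$-fold extended indices of depth $d$ for all $d$ and $n$. Then
the values $\zeta(\bk)$, $\bk\in P$, are linearly dependent in $\cQ^\fm_w$, and
therefore in $\cQ_w$. In particular, Conjecture~\ref{conj:BBV} is false in every
weight $w\ge44$.
\end{thm}

The conjecture cannot be saved by choosing the extensions in some other way.

\begin{thm}\label{thm:free}
If $w\ge878$, then no extension of $L_w$ gives a basis of minimal depth of $\cQ_w$
or of $\cQ^\fm_w$.
\end{thm}

The proofs take place in the depth-graded motivic Lie algebra. Brown \cite{Br2}
attached to each cusp form an explicit solution of the linearized double shuffle
equations in depth four. He observed that these solutions have two unusual
properties, which he called uneven and sparse. We deduce from these properties that
the ideal generated by his elements can alter an index of the relevant shape only at
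its two ends. This limits the number of odd entries between the even entries and the
ones, while part (ii) of the conjecture requires that number to be large.

Our theorems concern the shape of the indices. They do not contradict the
Broadhurst--Kreimer conjecture or the count of pushdowns, and they do not decide
Conjecture~\ref{conj:BBV} for $29\le w\le43$. We have not tried to optimize the
bound $878$; see Remark~\ref{rem:forced}.

In section~\ref{sec:alg} we collect the known results that we need, and in
section~\ref{sec:top} we interpret the numbers $M(w,d,n)$ in the largest depth. The
two theorems are proved in sections~\ref{sec:rel} and~\ref{sec:free}.

\section{The Ihara bracket and the algebra $\fA$}\label{sec:alg}

The weight of a word in the letters $x,y$ is its length, and its depth is its degree
in $y$. A word \emph{occurs} in an element of $\Q\langle x,y\rangle$ if its
coefficient is nonzero.

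\begin{defn}
Put $z_k=x^{k-1}y$. Let $\fA=\Q\langle z_1,z_2,\dots\rangle$ be the subalgebra of
$\Q\langle x,y\rangle$ spanned by the words not ending with $x$, and let
$\pi:\Q\langle x,y\rangle\to\fA$ be the projection that kills the words ending with
$x$. We identify the index $(k_1,\dots,k_d)$ with $z_{k_1}\cdots z_{k_d}$. A letter
$z_k$ is called \emph{even} or \emph{odd} according to the parity of $k$.
\end{defn}

For a Lie polynomial $\psi$ in $x,y$ let $D_\psi$ be the derivation with
$D_\psi x=0$ and $D_\psi y=[y,\psi]$. The Ihara bracket is
$$\{\psi,\chi\}=D_\psi\chi-D_\chi\psi+[\psi,\chi].$$
It is homogeneous for both weight and depth, and
$[D_\psi,D_\chi]=D_{\{\psi,\chi\}}$. We write $\ad(\psi)$ for $\{\psi,\cdot\,\}$.

Following Racinet \cite{Rac}, we let this Lie algebra act on $\fA$. The operators
$W\mapsto D_\psi W+\psi W$ form a representation on $\Q\langle x,y\rangle$, and they
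preserve the kernel of $\pi$. The induced operators on $\fA$ are
\begin{equation}\label{equ:s}
s_\psi(W)=\partial_\psi W+W\,\pi\psi,
\end{equation}
where $\partial_\psi=D_\psi+[\psi,\cdot\,]$. This derivation preserves $\fA$, since
\begin{equation}\label{equ:partial}
\partial_\psi z_k=\psi\,x^{k-1}y-x^{k-1}\psi\,y .
\end{equation}
Thus $[s_\psi,s_\chi]=s_{\{\psi,\chi\}}$, $s_\psi(1)=\pi\psi$ and
$\partial_\psi z_1=0$.

If $\psi$ has depth $r$, we denote by $\psi(t_0,\dots,t_r)$ the polynomial obtained
by replacing $x^{a_0}y\cdots yx^{a_r}$ by $t_0^{a_0}\cdots t_r^{a_r}$. In $\fA$ we
let the same monomial stand for $z_{a_0+1}\cdots z_{a_r+1}$. So an even letter
corresponds to an odd exponent, and $z_1$ to a missing variable. In this notation
\begin{equation}\label{equ:poly}
\pi\psi\ \leftrightarrow\ \psi(t_0,\dots,t_{r-1},0),\qquad
\partial_\psi z_k\ \leftrightarrow\ \psi(t_0,\dots,t_r)\,(t_r^{k-1}-t_0^{k-1}).
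\end{equation}

The motivic Lie algebra $\fg=\bigoplus_w\fg_w$ is a space of Lie polynomials closed
under the Ihara bracket. The space $\fg_w$ is dual to $\cQ^\fm_w$. Up to sign, the
pairing of $\zeta^\fm(\bk)$ with $\psi$ is the coefficient of the word $\bk$ in
$\psi$. The period map $\cQ_w^\fm\to\cQ_w$ sends $\zeta^\fm(\bk)$ to $\zeta(\bk)$.

\begin{thm}[Brown \cite{Br1}]\label{thm:brown}
The Lie algebra $\fg$ is free on generators $\gs_3,\gs_5,\gs_7,\dots$, where $\gs_k$
has weight $k$ and a nonzero component of depth one.
\end{thm}

Let $\dg_{w,r}$ consist of the depth $r$ components of those elements of $\fg_w$
that have no terms of smaller depth. It is dual to the $r$-th graded piece of
$\cQ^\fm_w$ for the depth filtration, and $\dg=\bigoplus\dg_{w,r}$ is a Lie algebra.
An element of some $\dg_{w,r}$ will be called \emph{homogeneous}. Such elements
satisfy the linearized double shuffle equations, which have the following
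consequences.

\begin{prop}[\cite{Gon,IKZ,Br2}]\label{prop:ls}
Let $0\ne\psi\in\dg_{w,r}$. Then $\pi\psi$ is a Lie polynomial in the letters $z_k$.
The polynomial $\psi(t_0,\dots,t_r)$ has positive even degree $w-r$, and
$$\psi(t_0,\dots,t_r)=\psi(t_1,\dots,t_r,t_0)=(-1)^{r+1}\psi(t_r,\dots,t_0).$$
\end{prop}

Let $f(u,v)$ be an even period polynomial for $\mathrm{SL}_2(\Z)$ with $f(u,0)=0$.
It is even in each variable and divisible by $uv(u-v)$. Put
$f_1=f/(uv)$ and $f_0=f_1/(u-v)$. Brown's \emph{exceptional element} is given by
\begin{equation}\label{equ:e}
e_f(t_0,\dots,t_4)=\sum_{\Z/5}
\Big(f_1(t_4-t_3,t_2-t_1)+(t_0-t_1)f_0(t_2-t_3,t_4-t_3)\Big),
\end{equation}
where the sum is over the cyclic permutations of $t_0,\dots,t_4$. In weights $12$
and $16$ there is one such $f$ up to a scalar, and we call the resulting elements
$e_{12}$ and $e_{16}$.

\begin{prop}[{\cite[\S8]{Br2}}]\label{prop:E}
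The elements $e_{12}$ and $e_{16}$ are the components of lowest depth of elements
$E_{12}$ and $E_{16}$ of $\fg$. Modulo brackets of three or more generators,
$E_{12}$ and $E_{16}$ are nonzero multiples of
$$\{\gs_3,\gs_9\}-3\{\gs_5,\gs_7\}\quad\text{and}\quad
2\{\gs_3,\gs_{13}\}-7\{\gs_5,\gs_{11}\}+11\{\gs_7,\gs_9\}.$$
\end{prop}

\begin{defn}
Let $\fI$ be the ideal of $\dg$ generated by all the $e_f$ that belong to $\dg$.
\end{defn}

By Proposition~\ref{prop:E} this ideal contains $e_{12}$ and $e_{16}$. The proofs of
our theorems need no other exceptional element.

\section{The structure of the largest depth and some numerical data}\label{sec:top}

When $d$ is close to $w/3$, the numbers $M(w,d,n)$ are the dimensions of explicit
subspaces of $\fg$. Let $\fh\subset\fg$ be the Lie subalgebra generated by
$\gs_3,\gs_5,\gs_7,E_{12},E_{16}$. We give these elements the degrees
$$(w,d,n)=(3,1,0),\quad(5,1,0),\quad(7,1,0),\quad(12,4,1),\quad(16,4,1),$$
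and we let $\fh(w,d,n)$ be the span of their Lie monomials of total degree
$(w,d,n)$. An element of $\fh(w,d,n)$ has no terms of depth less than $d$.

\begin{prop}\label{prop:top}
The Lie algebra $\fh$ is free on the five generators above. Moreover:
\begin{itemize}
\item[\emph{(i)}] $\sum_{d,n}M(w,d,n)=\dim\fg_w$;
\item[\emph{(ii)}] $M(w,d,n)=0$ unless $w-3d$ is even and nonnegative;
\item[\emph{(iii)}] $M(w,d,n)=\dim\fh(w,d,n)$ if $w-3d\le4$.
\end{itemize}
\end{prop}

\begin{proof}
By the Shirshov--Witt theorem \cite{Reu}, a graded subalgebra of a free Lie algebra
is free on any minimal homogeneous generating set. Our set is minimal. Indeed,
$E_{12}$ involves $\gs_9$, and $E_{16}$ involves $\gs_{13}$, which appears in none
of the other four elements.

For (i), put $Y=Z=1$ in \eqref{equ:M} and use Theorem~\ref{thm:brown} and the
Poincar\'e--Birkhoff--Witt theorem. Every monomial $X^wY^dZ^n$ on the right of
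\eqref{equ:M} has $w-3d$ even and nonnegative, which gives (ii). It also follows
that the exponents with $w-3d\le4$ do not change if we delete all monomials with
$w-3d\ge6$. What remains is
$$1-(X^3+X^5+X^7)Y-(X^{12}+X^{16})Y^4Z.$$
This is the inverse of the Hilbert series of the enveloping algebra of $\fh$, which
proves (iii).
\end{proof}

By Lazard elimination \cite{Reu}, the ideal $\bigoplus_{n\ge1}\fh(w,d,n)$ is the
free Lie algebra on the elements
\begin{equation}\label{equ:lazard}
\ad(\gs_{k_1})\cdots\ad(\gs_{k_i})E,\qquad
i\ge0,\quad k_1,\dots,k_i\in\{3,5,7\},\quad E\in\{E_{12},E_{16}\},
\end{equation}
and $n$ is the number of such factors in a Lie monomial. The element
\eqref{equ:lazard} has no terms of depth less than $i+4$, and its component of depth
$i+4$ lies in $\fI$.

Counting Lyndon words in the five generators gives the following values of
$M(w,d,n)$.
$$
\begin{array}{c|cccc}
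(w,d)&n=0&n=1&n=2&n=3\\ \hline
(27,9)&0&1&1&0\\
(28,8)&4&11&1&0\\
(44,14)&1&10&21&4\\
(45,15)&0&1&4&3
\end{array}
$$
The first two rows agree with the bases listed in \cite{KV}. The last row gives the
simplest counterexample. With $U_i=\ad(\gs_3)^iE_{12}$, the space $\fh(45,15,2)$ has
the basis
$$\{U_0,U_7\},\quad\{U_1,U_6\},\quad\{U_2,U_5\},\quad\{U_3,U_4\}.$$
We shall see that the extended indices of depth $15$ with $n\le2$ annihilate
$\{U_3,U_4\}$ as well as $\fh(45,15,3)$. This leaves three indices to separate a
space of dimension four.

\section{A family of relations among extended indices}\label{sec:rel}

In this section we prove Theorem~\ref{thm:main}. It will follow from a restriction
on the extended indices that can occur in a bracket of elements of $\fI$.

\begin{thm}\label{thm:key}
Let $\nu_1,\dots,\nu_m\in\fI$ be homogeneous of depths $r_1,\dots,r_m$. Let $\xi$ be
an iterated Ihara bracket in which each $\nu_i$ is used once, and put
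$d=r_1+\dots+r_m$. If an $n$-fold extended index occurs in $\xi$, then
\begin{equation}\label{equ:key}
m\le n\qquad\text{and}\qquad d-4n\le\max_i r_i-2.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $w=3d+2j$ with $j\in\{0,1,2\}$. Since $w\ge44$ we have $d\ge14$, and $d\ge15$
if $j=0$. Put
$$\Xi=\Big\{\ad(\gs_3)^3E_{12},\ \ad(\gs_3)^{d-12}\ad(\gs_{3+2j})E_{12}\Big\}
\in\fh(w,d,2).$$
Its two entries are distinct elements of the free generating set
\eqref{equ:lazard}, so $\Xi\ne0$. By Proposition~\ref{prop:top}, the space
$$K=\Q\,\Xi\oplus\bigoplus_{n\ge3}\fh(w,d,n)\subset\fg_w$$
has dimension $N+1$, where $N=\sum_{n\ge3}M(w,d,n)$.

By Proposition~\ref{prop:top}(ii), every index in $P$ has depth at most $d$. Those
of smaller depth annihilate $K$. Consider an $n$-fold extended index of depth $d$
with $n\le2$. Its coefficient in an element of $K$ depends only on the component of
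depth $d$. For an element of $\fh(w,d,m)$ this component is a combination of
brackets of $m$ elements of $\fI$, so the coefficient vanishes for $m\ge3$ by the
first inequality in \eqref{equ:key}. For $\Xi$ the component is a bracket of two
elements of $\fI$ of depths $7$ and $d-7\ge7$. Since
$$d-4n\ge d-8>(d-7)-2,$$
the coefficient vanishes by the second inequality.

Thus all but $N$ of the indices in $P$ annihilate $K$. Hence some nonzero element of
$K$ is annihilated by all of $P$. As $|P|=\dim\fg_w$, the motivic values indexed by
$P$ are linearly dependent in $\cQ_w^\fm$. The period map carries this relation to
$\cQ_w$.
\end{proof}

The proof of Theorem~\ref{thm:key} uses two propositions. Let $I_{\rm ev}$ be the
two-sided ideal of $\fA$ generated by the even letters, and let $I_1$ be the
two-sided ideal generated by $z_1$.

\begin{prop}\label{prop:left}
For all $\nu\in\fI$ and $W\in\fA$ we have
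\begin{equation}\label{equ:left}
s_\nu(W)\in I_{\rm ev}\qquad\text{and}\qquad
s_\nu(W)\equiv\pi\nu\cdot W\pmod{I_1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi\in\dg$ be homogeneous. Then $s_\psi$ preserves $I_1$ because
$\partial_\psi z_1=0$. If $k$ is even, the polynomial of $\partial_\psi z_k$ in
\eqref{equ:poly} has odd degree, so each of its monomials has an odd exponent. Hence
$s_\psi$ also preserves $I_{\rm ev}$.

The elements $\nu\in\dg$ with the first property in \eqref{equ:left} are the kernel
of the representation on $\fA/I_{\rm ev}$, so they form an ideal. The second
property says that $s_\nu$ acts on $\fA/I_1$ as a left multiplication. By
\eqref{equ:s},
$$s_\psi(BW)-B\,s_\psi(W)=(\partial_\psi B)\,W\qquad(B,W\in\fA),$$
so the elements with this property form an ideal too. It is therefore enough to
treat $\nu=e_f$.

We use the two properties of \eqref{equ:e} noticed by Brown. First, every monomial
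of $e_f$ has an odd exponent. Indeed, $f_1$ is odd in each variable, so every
monomial of the first summand has odd total degree in $t_3,t_4$, while the second
summand has degree one in $t_0,t_1$. By \eqref{equ:poly}, $\pi e_f\in I_{\rm ev}$
and $\partial_{e_f}z_k\in I_{\rm ev}$ for odd $k$. We have seen the same for even
$k$, and the first property follows.

Second, no monomial of $e_f$ involves all five variables. Indeed, the first summand
does not involve $t_0$, and each monomial of the second misses $t_0$ or $t_1$. Now
let $k\ge2$. Reducing \eqref{equ:poly} modulo $I_1$ means discarding the monomials
with a missing variable. A monomial of $e_f\,t_4^{k-1}$ can survive only if the
variable missing from $e_f$ is $t_4$, and similarly for $e_f\,t_0^{k-1}$. So modulo
$I_1$ the element $\partial_{e_f}z_k$ is represented by
$$e_f(t_0,t_1,t_2,t_3,0)\,t_4^{k-1}-t_0^{k-1}\,e_f(0,t_1,t_2,t_3,t_4).$$
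By cyclic symmetry this is $\pi e_f\cdot z_k-z_k\cdot\pi e_f$. Thus the derivations
$\partial_{e_f}$ and $[\pi e_f,\cdot\,]$ of $\fA/I_1$ agree on generators, and
$$s_{e_f}(W)\equiv[\pi e_f,W]+W\,\pi e_f=\pi e_f\cdot W.\qedhere$$
\end{proof}

Call a word $W$ of $\fA$ \emph{sorted} if it consists of some even letters, followed
by some odd letters other than $z_1$, followed by a power of $z_1$. Any of the three
parts may be empty. Let $\alpha(W)$ and $\mu(W)$ be the numbers of letters in the
first and second parts. An $n$-fold extended index of depth $d$ is sorted, with
\begin{equation}\label{equ:shape}
\alpha=2n,\qquad\mu=d-4n.
\end{equation}

\begin{prop}\label{prop:step}
Let $\nu\in\fI$ be homogeneous of depth $r$. Let $V$ be a word of $\fA$ which is
empty or contains an even letter. If a sorted word $W$ occurs in $s_\nu(V)$, then
$V$ is sorted and
$$\alpha(W)\ge\alpha(V)+2,\qquad\mu(W)\le\max\big(\mu(V),\,r-2\big).$$
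\end{prop}

\begin{proof}
Throughout the proof $A=z_{a_1}\cdots z_{a_r}$ denotes a word occurring in $\pi\nu$.
It contains an even letter because $\pi\nu=s_\nu(1)\in I_{\rm ev}$. Since
$\sum(a_i-1)$ is even, it contains at least two. If $V$ is empty then $W$ is such a
word, and we are done.

Suppose that $V$ contains an even letter. We have $\partial_\nu z_1=0$, and for
$k\ge2$ every word occurring in $\partial_\nu z_k$ contains a letter other than
$z_1$. So if $V$ had a $z_1$ somewhere to the left of a different letter, every word
occurring in $s_\nu(V)$ would have one too. As $W$ is sorted, it follows that
$$V=Uz_kz_1^c,\qquad k\ge2,\quad c\ge0,$$
where $U$ does not contain $z_1$. We claim that $W$ has one of the forms
\begin{align*}
\text{(a)}\quad&W=AV,\\
\text{(b)}\quad&W=Uz_k\,A\,z_1^c,\\
\text{(c)}\quad&W=U\,z_{k+a_1-1}z_{a_2}\cdots z_{a_r}\,z_1^{c+1}.
\end{align*}
Indeed, $s_\nu(V)=\partial_\nu(Uz_k)\,z_1^c+V\pi\nu$. If $W=VA$, then $c=0$ because
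$A$ contains an even letter, and we have (b). Otherwise $W=W'z_1^c$, where $W'$ is a
sorted word occurring in $\partial_\nu(Uz_k)$. By \eqref{equ:s} and
\eqref{equ:left},
$$\partial_\nu(Uz_k)\equiv\pi\nu\cdot Uz_k-Uz_k\cdot\pi\nu\pmod{I_1}.$$
So if $W'$ does not contain $z_1$, we have (a) or (b). If $W'$ contains $z_1$, then
it ends with $yy$. By \eqref{equ:partial},
$$\partial_\nu(Uz_k)=(\partial_\nu U)\,x^{k-1}y+U\nu\,x^{k-1}y-Ux^{k-1}\nu\,y.$$
All words in the first two terms end with $xy$. Hence $W'=Ux^{k-1}Ay$, which is (c).

In case (a), $V$ is a suffix of $W$ and so is sorted. Since $V$ contains an even
letter, all letters of $A$ are even. Thus $\alpha(W)\ge\alpha(V)+2$ and
$\mu(W)=\mu(V)$.

In case (b), all letters of $Uz_k$ are even because they precede an even letter of
$A$. Thus $V$ is sorted, $\alpha(W)\ge\alpha(V)+2$ and $\mu(W)\le r-2$.

In case (c), at least one of $a_2,\dots,a_r$ is even. Hence all letters of $U$ are
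even, and so is $k+a_1-1$. This shows that $V$ is sorted and that $\mu(W)\le r-2$.
Let $l$ be the number of letters of $U$. If $k$ is odd, then $\alpha(V)=l$ and
$\alpha(W)\ge l+2$. If $k$ is even, then $a_1$ is odd, so at least two of
$a_2,\dots,a_r$ are even. Then $\alpha(V)=l+1$ and $\alpha(W)\ge l+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
The element $\pi\xi=s_\xi(1)$ is a linear combination of the elements
$s_{\nu_{i_m}}\cdots s_{\nu_{i_1}}(1)$, where $(i_1,\dots,i_m)$ is a permutation of
$(1,\dots,m)$. The given extended index $W$ occurs in one of them. So there are
words
$$1=V_0,\ V_1,\ \dots,\ V_m=W$$
such that $V_j$ occurs in $s_{\nu_{i_j}}(V_{j-1})$. By Proposition~\ref{prop:left},
each of $V_1,\dots,V_m$ contains an even letter. Applying
Proposition~\ref{prop:step} for $j=m,m-1,\dots,1$, we find that all the $V_j$ are
sorted, that $\alpha(W)\ge2m$, and that $\mu(W)\le\max_ir_i-2$. By
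\eqref{equ:shape} these are the inequalities \eqref{equ:key}.
\end{proof}

The same argument shows that there are asymptotically at least as many relations as
there are proposed generators of depth $w/3$.

\begin{cor}\label{cor:many}
Let $\rho=1.380\dots$ be the positive root of $\rho^4=\rho^3+1$, and let $P$ be as
in Theorem~\ref{thm:main} with $w=3d$. The number of indices of depth $d$ in $P$ is
$N_d\sim\rho^d/d$. The values indexed by $P$ satisfy at least $N_d-O(1.32^d)$
independent linear relations modulo products.
\end{cor}

\begin{proof}
Put $H=\bigoplus_n\fh(3d,d,n)$. This is the part of degree $d$ of a free Lie algebra
on two generators of degrees $1$ and $4$, so $N_d=\dim H\sim\rho^d/d$ by Witt's
formula. Only the indices of depth $d$ in $P$ pair nontrivially with $H$. As
$|P|=\dim\fg_{3d}$, it suffices to show that this pairing has rank $O(1.32^d)$.

The number of these indices with $n>d/5$ is at most
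$\sum_{n>d/5}2^{d-3n}=O(2^{2d/5})$. For the others, let $u_i\in\fI$ be the component
of depth $i+4$ of $\ad(\gs_3)^iE_{12}$. After applying $\pi$, the depth $d$
component of an element of $H$ is a combination of the elements
$s_{u_{i_m}}\cdots s_{u_{i_1}}(1)$ with $\sum(i_j+4)=d$. By the proof of
Theorem~\ref{thm:key}, an extended index with $n\le d/5$ can occur in such an
element only if some $i_j+4$ exceeds $d/5$. An integer $b\ge0$ has at most $\rho^b$
compositions with all parts at least $4$. So at most $d^2\rho^{4d/5}$ sequences
$(i_1,\dots,i_m)$ contribute. Both $2^{2/5}$ and $\rho^{4/5}$ are less than $1.32$.
\end{proof}

\section{Arbitrary extensions}\label{sec:free}

To prove Theorem~\ref{thm:free} we construct a nonzero element of $\dg$ in which no
extended index occurs at all. Theorem~\ref{thm:key} excludes small $n$, and we
exclude large $n$ by controlling the number of final ones. We first need to know
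that certain brackets do not vanish.

\begin{lem}\label{lem:nonzero}
If $\psi,\chi\in\dg$ are nonzero, homogeneous and of different depths, then
$\{\psi,\chi\}\ne0$.
\end{lem}

\begin{proof}
Write $\psi=\sum_{i=0}^q\psi_ix^i$ and $\chi=\sum_{i=0}^p\chi_ix^i$ with
$\psi_i,\chi_i\in\fA$ and $\psi_q,\chi_p\ne0$. The polynomials of $\psi$ and $\chi$
are nonconstant and cyclically symmetric, so $p,q\ge1$.

The derivation $\delta$ with $\delta x=1$ and $\delta y=0$ kills every Lie
polynomial of weight at least two. Hence $(i+1)\psi_{i+1}=-\delta\psi_i$. Now
$\delta z_k=(k-1)z_{k-1}$, and $\psi_0=\pi\psi$ is a Lie polynomial in the $z_k$ by
Proposition~\ref{prop:ls}. So $\psi_q$ is a Lie polynomial in the $z_k$, and
likewise $\chi_p$. Their degrees in these letters are the depths of $\psi$ and
$\chi$.

Modulo words ending with $y$ we have $D_\psi\chi_i\equiv\chi_i\psi$. No word of
$[\psi,\chi]$ ends with more than $\max(p,q)$ letters $x$. Therefore the part of
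$\{\psi,\chi\}$ lying in $\fA x^{p+q}$ is $[\chi_p,\psi_q]\,x^{p+q}$. This is nonzero
because two linearly independent elements of a free Lie algebra do not commute.
\end{proof}

For a nonzero homogeneous $\psi\in\dg$ let $c(\psi)$ be the largest $c$ such that a
word ending with $y^c$ occurs in $\psi$. Every word of $\{\psi,\chi\}$ is obtained by
inserting a word of one argument into a word of the other, and all these words
contain $x$. Hence, when the bracket is nonzero,
\begin{equation}\label{equ:c}
c(\{\psi,\chi\})\le c(\psi)+c(\chi).
\end{equation}
Also $c(e_{12})\le3$, because the monomial $t_0^8$ of the word $x^8y^4$ has no odd
exponent.

\begin{lem}\label{lem:tau}
For every odd $p\ge31$ there is a nonzero $\tau_p\in\dg_{p,3}$ with $c(\tau_p)\le1$.
\end{lem}

\begin{proof}
For $\psi\in\dg_{p,3}$ the condition $c(\psi)\le1$ says that $\psi(t_0,t_1,0,0)=0$.
By Proposition~\ref{prop:ls} this form of degree $p-3$ is symmetric in $t_0,t_1$, so
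we have at most $(p-1)/2$ linear conditions. Goncharov \cite{Gon} proved that for
odd $p$
$$\dim\dg_{p,3}=\left\lfloor\frac{(p-3)^2-1}{48}\right\rfloor\qquad(p\ge5).$$
This exceeds $(p-1)/2$ when $p\ge31$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $w\ge878$ and put
$$(b_1,\dots,b_m)=
\begin{cases}
(3,4,4,4,4,3,3)&\text{if $w$ is odd},\\
(4,5,5,4,4,4)&\text{if $w$ is even}.
\end{cases}$$
Let $\nu_i\in\fI$ be obtained from $e_{12}$ by applying $b_i$ operators
$\ad(\tau_p)$, and set
$$\xi=\ad(\nu_m)\cdots\ad(\nu_2)\,\nu_1 .$$
If $p=31$ throughout, then $\xi$ has weight $25\cdot31+7\cdot12=859$ in the first
case and $26\cdot31+6\cdot12=878$ in the second. By increasing one of the $p$ we
make the weight equal to $w$. The element $\nu_i$ has depth $r_i=3b_i+4$. In every
bracket that we have formed the two arguments have different depths, so $\xi\ne0$ by
Lemma~\ref{lem:nonzero}.

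Let $d$ be the depth of $\xi$, and suppose that an $n$-fold extended index occurs in
$\xi$. Such a word ends with $y^{2n+1}$, so $2n+1\le c(\xi)\le\sum(b_i+3)$ by
\eqref{equ:c}. We obtain the following bounds.
$$
\begin{array}{c|ccccc}
&d&c(\xi)&n&d-4n&\max r_i-2\\ \hline
w\text{ odd}&103&\le46&\le22&\ge15&14\\
w\text{ even}&102&\le44&\le21&\ge18&17
\end{array}
$$
Both rows contradict \eqref{equ:key}. So $\xi$ is a nonzero functional on the $d$-th
graded piece of $\cQ_w^\fm$ which vanishes on all extended indices. No basis of
$\cQ_w^\fm$ of minimal depth can therefore consist of extended indices.

Finally, suppose that an extension of $L_w$ gives a basis of $\cQ_w$. Since
$|L_w|=\dim\cQ^\fm_w$, the period map $\cQ^\fm_w\to\cQ_w$ is then an isomorphism,
and it identifies the two depth filtrations. So this basis is not of minimal depth
either.
\end{proof}

\begin{rem}\label{rem:forced}
Brown \cite[Conjecture 1]{Br2} conjectures that $\dg$ is generated by its depth one
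part and the $e_f$, that the only relations are the quadratic period polynomial
relations, and that $H_i(\dg)=0$ for $i\ge3$. If this holds, then $878$ can be
replaced by $44$ in Theorem~\ref{thm:free}.

Indeed, $\dg$ is then graded by the number $n$ of exceptional generators, with
dimensions $M(w,d,n)$. Suppose that $P_w$ satisfies part (i) of
Conjecture~\ref{conj:BBV}, so that its indices of depth $d$ form a basis of the dual
of $\dg_{w,d}$. By the first inequality in \eqref{equ:key}, at most
$\sum_{n\le j}M(w,d,n)$ of them have $n\le j$. On the other hand, the sum of $2n$
over $P_w$ is the total depth of $P_w$ minus the total length of $L_w$. Putting
$Z=Y^{-2}$ in \eqref{equ:M} shows that this equals $\sum_{d,n}2n\,M(w,d,n)$. So all
these bounds are attained, part (ii) holds, and Theorem~\ref{thm:main} applies.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBV}
J.~Bl\"umlein, D.~J.~Broadhurst and J.~A.~M.~Vermaseren, The multiple zeta value
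data mine, \emph{Comput. Phys. Commun.} \textbf{181} (2010), 582--625.

\bibitem{Bro}
D.~J.~Broadhurst, On the enumeration of irreducible $k$-fold Euler sums and their
roles in knot theory and field theory, arXiv:hep-th/9604128.

\bibitem{BK}
D.~J.~Broadhurst and D.~Kreimer, Association of multiple zeta values with positive
knots via Feynman diagrams up to 9 loops, \emph{Phys. Lett. B} \textbf{393} (1997),
403--412.

\bibitem{Br1}
F.~Brown, Mixed Tate motives over $\Z$, \emph{Ann. of Math.} \textbf{175} (2012),
949--976.

\bibitem{Br2}
F.~Brown, Depth-graded motivic multiple zeta values, \emph{Compos. Math.}
\textbf{157} (2021), 529--572.

\bibitem{DG}
P.~Deligne and A.~B.~Goncharov, Groupes fondamentaux motiviques de Tate mixte,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{38} (2005), 1--56.

\bibitem{Gon}
A.~B.~Goncharov, The dihedral Lie algebras and Galois symmetries of
$\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$, \emph{Duke Math. J.}
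\textbf{110} (2001), 397--487.

\bibitem{IKZ}
K.~Ihara, M.~Kaneko and D.~Zagier, Derivation and double shuffle relations for
multiple zeta values, \emph{Compos. Math.} \textbf{142} (2006), 307--338.

\bibitem{KV}
J.~Kuipers and J.~A.~M.~Vermaseren, About a conjectured basis for multiple zeta
values, arXiv:1105.1884.

\bibitem{Rac}
G.~Racinet, Doubles m\'elanges des polylogarithmes multiples aux racines de
l'unit\'e, \emph{Publ. Math. IH\'ES} \textbf{95} (2002), 185--231.

\bibitem{Reu}
C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Ter}
T.~Terasoma, Mixed Tate motives and multiple zeta values, \emph{Invent. Math.}
\textbf{149} (2002), 339--369.

\end{thebibliography}
\end{document}
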